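# On the Convergence and Double Robustness of Iterated Targeted Maximum Likelihood Estimation

Claude

*Autonomous unpublished manuscript*

**Summary.** Targeted maximum likelihood estimation (TMLE) repeatedly updates an initial fit in order to solve an efficient estimating equation. Its theory commonly assumes that the updates converge and that the final fit is accurate and not too complex. We determine when these assumptions can be proved. For a scalar target, bounded iterates with nondegenerate information converge unless the likelihood is constant along an arc of a least favorable path. An analytic example shows that this exception can produce estimates that oscillate forever. For g-formula parameters on finite event trees, including adjusted survival probabilities, the iteration converges from every initial fit on every data set with both outcomes at a terminal node. We further show that the fully iterated, cross-fitted estimator obeys the same error bound as augmented inverse probability weighting, with no assumption on the updated fit or the number of iterations. No fixed number of iterations has this property.

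**Key words:** Cross-fitting; Double robustness; Least favorable submodel; Survival analysis; Targeted learning.

## 1. Introduction

Augmented inverse probability weighted (AIPW) estimators correct a plug-in estimate by adding a weighted mean of residuals (Robins et al., 1994). With cross-fitting, their bias is bounded by the product of the errors in the outcome model and the weights (Chernozhukov et al., 2018). However, an AIPW estimate of a probability can fall outside the unit interval. TMLE avoids this by updating the outcome model until the correction vanishes (van der Laan & Rubin, 2006). When the direction of the update depends on the model being updated, the procedure is iterative. A leading example is hazard-based TMLE for survival probabilities (Moore & van der Laan, 2009).

Whether the iteration converges, and whether its limit inherits the guarantees of AIPW, has been a gap in the theory from the start. For example, van der Laan & Rubin (2006) analyzed the limit supposing that the algorithm converges. Zheng & van der Laan (2011) used cross-validation to remove complexity conditions on the initial fit, and controlled the updates by bounding their number. Other work avoids the iteration, either by updating backward in time (Bang & Robins, 2005; van der Laan, 2010) or by following a universal least favorable path (van der Laan & Gruber, 2016; Cai & van der Laan, 2020). More recently, Li & Gan (2025) studied the iteration as an optimization method and gave convergence guarantees under regularity conditions. To our knowledge, double robustness of the fully iterated estimator has not been derived from conditions on the initial estimators alone.

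There are two difficulties. First, the estimating equation may be solved in the limit while the estimates have no limit. Convergence theorems for analytic descent methods (Absil et al., 2005) require the search direction to stay away from orthogonality to the gradient, whereas TMLE aims at exactly that orthogonality. Second, the final fit depends on infinitely many estimated coefficients, so cross-fitting the initial estimators does not obviously prevent overfitting.

In this paper, we resolve both difficulties for scalar g-formula parameters on finite event trees, and we give a convergence criterion for general TMLE. The main tool is a factorization of any number of updates into one movement along a least favorable path and a smooth correction. The gain in log-likelihood controls every derivative of that correction.

## 2. Methods

### 2.1 Setting and notations

Let $X$ denote baseline covariates, with an arbitrary distribution. We describe the possible histories under an intervention by a finite binary tree with $q$ internal nodes. Each internal node $t$ has children $t+$ and $t-$, and each leaf carries an outcome value in $[0,1]$.

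Let $R_t$ indicate that a subject reaches node $t$ uncensored and following the intervention. When $R_t=1$, let $Y_t$ indicate a transition to $t+$. We observe $n$ independent copies of $O=\{X,(R_t,R_tY_t)_t\}$, and write
$$
\lambda_{0t}(x)=E(Y_t\mid R_t=1,X=x),\qquad \pi_t(x)=E(R_t\mid X=x).
$$

For transition probabilities $\lambda\in[0,1]^q$, let $\rho_t(\lambda)$ be the probability of reaching $t$. Let $m_t(\lambda)$ be the mean outcome starting from $t$, so that
$$
m_t=\lambda_tm_{t+}+(1-\lambda_t)m_{t-}.
$$
Write $m$ for the value at the root, and set $\delta_t=m_{t+}-m_{t-}$. All these functions are polynomials.

We fix a node $*$ whose children are leaves with different outcomes, so that $\delta_*$ is a nonzero constant. Unless the outcome is constant, such a node exists after subtrees with constant outcome have been collapsed.

### 2.2 Target parameter and the targeting algorithm

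The target is the g-formula parameter (Robins, 1986)
$$
\psi=E[m\{\lambda_0(X)\}].
$$
It equals the mean counterfactual outcome under the usual identification assumptions, which play no further role here. Define the true weights $\omega_{0t}=\rho_t(\lambda_0)/\pi_t$ and
$$
\varphi(O;\lambda,\omega)=m(\lambda)+\sum_tR_t\,\omega_t\,\delta_t(\lambda)(Y_t-\lambda_t).
$$
The efficient influence function is $\varphi_0-\psi$, where $\varphi_0=\varphi\{O;\lambda_0(X),\omega_0(X)\}$.

For survival through $q$ periods, $\lambda_t$ is one minus the hazard, $m=\prod_t\lambda_t$ and $\delta_t=\prod_{s>t}\lambda_s$. The weight $\omega_{0t}$ is the inverse probability of being treated and uncensored, and $*$ is the last period. Other trees give cumulative incidences and means under regimes with finitely valued time-varying covariates.

Let $\widehat\lambda_{it}\in(0,1)$ and $\widehat\omega_{it}>0$ be initial estimates for subject $i$. Put $\theta^{(0)}_{it}=\operatorname{logit}\widehat\lambda_{it}$, and define the clever covariate and the loss by
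$$
h_t(\theta,\omega)=\omega_t\,\delta_t(\operatorname{expit}\theta),\qquad
L(\theta)=n^{-1}\sum_{i,t}R_{it}\{\log(1+e^{\theta_{it}})-Y_{it}\theta_{it}\}.
$$
TMLE iterates the pooled logistic regression
$$
\theta_i^{(k+1)}=\theta_i^{(k)}+\epsilon_k\,h(\theta_i^{(k)},\widehat\omega_i),\tag{1}
$$
where $\epsilon_k\in\mathbb R$ minimizes $L(\theta^{(k+1)})$. With $\lambda^{(k)}=\operatorname{expit}\theta^{(k)}$, the estimate and the remaining score after $k$ steps are
$$
\widehat\psi_k=n^{-1}\sum_im(\lambda_i^{(k)}),\qquad
U_k=n^{-1}\sum_{i,t}R_{it}\,h_t(\theta_i^{(k)},\widehat\omega_i)(Y_{it}-\lambda_{it}^{(k)}).
$$
The AIPW estimator is $\widehat\psi_0+U_0$.

## 3. Two Convergence Results

We first treat a general targeting algorithm, under conditions on its iterates. We then remove those conditions for (1). Both results are deterministic and are proved in Appendix 1.

### 3.1 General targeting algorithms

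Let $\theta\in\mathbb R^N$ collect the fitted values, and let $L$ be any infinitely differentiable convex loss. Let $H$ be an infinitely differentiable $N\times d$ matrix of clever covariates on an open set $\Omega$. Consider
$$
\theta^{(k+1)}=\theta^{(k)}+H(\theta^{(k)})\epsilon_k,\qquad
\epsilon_k\in\operatorname*{argmin}_{\epsilon\in\mathbb R^d}L\{\theta^{(k)}+H(\theta^{(k)})\epsilon\}.
$$
The score is $U=-H^{\mathsf T}\nabla L$ and the information is $H^{\mathsf T}(\nabla^2L)H$. The derivative of the score along the clever covariates is $J=(\partial U/\partial\theta^{\mathsf T})H$. For $d=1$, the solutions of $d\theta/ds=H(\theta)$ are the universal least favorable paths of van der Laan & Gruber (2016).

**Theorem 1.** *Suppose that the iterates exist and lie in a compact subset of $\Omega$, and that the information is positive definite at each limit point. Then $\sum_k|\epsilon_k|^2<\infty$ and $U(\theta^{(k)})\to0$. Moreover:*

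*(a) If $J$ is invertible at one limit point, the whole sequence converges.*

*(b) If $d=1$, either the sequence converges, or every limit point lies on a nontrivial arc of a least favorable path along which $L$ is constant. If $L$ and $H$ are real analytic, the second alternative makes $L$ constant on the entire path.*

Part (a) does not require the update to be a local contraction, and part (b) allows multiple roots. Section 5.1 shows that the second alternative in (b) occurs.

### 3.2 Event trees

Choose $M\ge1$ such that
$$
|\theta^{(0)}_{it}|\le M,\qquad M^{-1}\le\widehat\omega_{it}\le M\qquad\text{for all }i,t,\tag{2}
$$
and put
$$
\widehat p=\min\Big\{n^{-1}\sum_iR_{i*}Y_{i*},\ \ n^{-1}\sum_iR_{i*}(1-Y_{i*})\Big\}.
$$

**Theorem 2.** *If $\widehat p>0$, every step of (1) exists and is unique. The fitted logits converge to finite limits, so that $\widehat\psi_\infty=\lim_k\widehat\psi_k$ exists. Furthermore,*
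$$
\sum_{k\ge0}U_k^2\le C,
$$
*where $C$ depends only on the tree, on $M$ and on a lower bound for $\widehat p$.*

The initial estimates may be arbitrarily inaccurate. In the survival example, $\widehat p>0$ says that the last treated risk set contains both a failure and a survivor. The final bound shows that the stopping rule $|U_k|\le\eta$ is met within $C/\eta^2$ steps.

## 4. Double Robustness and Efficiency

We now let $n\to\infty$ with the tree fixed, and assume the following.

**(A1)** The functions $\pi_t$ are bounded away from zero, and $E(R_*Y_*)$ and $E\{R_*(1-Y_*)\}$ are positive.

**(A2)** The sample is split, independently of the data, into a fixed number of folds. Subjects in fold $v$ receive initial estimates $\widehat\lambda_v(X_i)$ and $\widehat\omega_v(X_i)$, where the functions $\widehat\lambda_v$ and $\widehat\omega_v$ are trained outside that fold. These functions satisfy the bounds in (2) everywhere, for a fixed $M$.

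Any learning method can be used after truncation. The updates (1) use the pooled sample. Define the initial errors
$$
a_n=\max_v\|\widehat\lambda_v-\lambda_0\|_{L_2(P)},\qquad
b_n=\max_v\|\widehat\omega_v-\omega_0\|_{L_2(P)}.
$$
Neither is assumed to tend to zero.

**Theorem 3.** *Under (A1) and (A2), the iteration converges with probability tending to one. Setting $U_\infty=0$,*
$$
\sup_{0\le k\le\infty}\Big|\widehat\psi_k+U_k-n^{-1}\sum_i\varphi_0(O_i)\Big|
=O_p\{(a_n+n^{-1/2})(b_n+n^{-1/2})\}.\tag{3}
$$
*In addition, there is a random variable $\Gamma_n=O_p(a_n+n^{-1/2})$ such that, with probability tending to one,*
$$
\max_{i,t}|\theta^{(k)}_{it}-\theta^{(0)}_{it}|\le\Gamma_n
\quad\text{and}\quad |U_k|\le\Gamma_n^{\,k+1}\qquad\text{for every }k.\tag{4}
$$

The proof is in Appendix 2. Since $a_n$ and $b_n$ are bounded, (3) gives
$$
\widehat\psi_\infty-\psi=O_p(n^{-1/2}+a_nb_n).
$$
The fully iterated estimator is therefore consistent when either initial estimator is consistent. If both are consistent and $a_nb_n=o_p(n^{-1/2})$, then $n^{1/2}(\widehat\psi_\infty-\psi)$ is asymptotically normal with mean zero and the efficient variance $\operatorname{var}(\varphi_0)$. These are the usual rate conditions for cross-fitted AIPW.

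Because (3) is uniform in $k$, the same conclusions hold for every data-dependent stopping rule with $U_k=o_p(n^{-1/2})$. If $a_n=O_p(n^{-\alpha})$ for some $0<\alpha\le1/2$, then (4) shows that $k$ steps achieve this as soon as $(k+1)\alpha>1/2$.

## 5. Two Counterexamples

### 5.1 The estimates need not converge

Consider the model $N(\theta,I_2)$ and a data set with sample mean zero, so that $L(\theta)=|\theta|^2/2$ up to a constant. In polar coordinates $(r,\alpha)$, take the target
$$
\psi(\theta)=\cos\{\alpha+(r-1)^2\}.
$$
It is real analytic away from the origin. Its gradient is a multiple of
$$
H=2(r-1)e_r+r^{-1}e_\alpha,
$$
where $e_r$ and $e_\alpha$ are the radial and angular unit vectors. Hence the score of the submodel $\theta+\epsilon H(\theta)$ spans the efficient influence function.

Each update projects the origin onto this line. With $\beta_k=\arctan\{2r_k(r_k-1)\}$, we obtain
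$$
r_{k+1}=r_k\cos\beta_k,\qquad \alpha_{k+1}=\alpha_k-\beta_k.
$$
Start at $1<r_0\le1.1$ and put $x_k=1-r_k^{-2}$. Then $x_{k+1}=x_k-4(r_k-1)^2$. Since $x_k\ge1.6(r_k-1)$ in this range,
$$
x_k>x_{k+1}\ge x_k\{1-2.5(r_k-1)\}>0.
$$
Thus $x_k$ converges, and the recursion forces $r_k\downarrow1$ and $x_k\to0$. By the last display, this is possible only if $\sum_k(r_k-1)=\infty$. Consequently $\beta_k\to0$ and $\sum_k\beta_k=\infty$.

Every point of $[-1,1]$ is therefore a limit point of the estimates. Yet the iterates are bounded, the information is bounded away from zero, the likelihood increases and the score tends to zero. The example is related to the spiral counterexamples for gradient descent discussed by Absil et al. (2005), although here the loss is quadratic.

### 5.2 No fixed number of steps is doubly robust

Consider two-period survival without covariates or censoring, with $\lambda_{01}=\lambda_{02}=1/2$. Use the correct weights $\widehat\omega_t=1$ and the incorrect initial logits $(1/4,-1/4)$.

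First run (1) with the expected loss. Direct calculation and the first-order condition for $\epsilon_k$ give
$$
U_k=\tfrac14-\lambda_1^{(k)}\lambda_2^{(k)},\qquad
U_{k+1}=\big(\tfrac12-\lambda_1^{(k+1)}\big)\big(\lambda_2^{(k+1)}-\lambda_2^{(k)}\big).\tag{5}
$$
Here $U_0=\tanh^2(1/8)/4\in(0,1/256]$. While $|\theta_2|\le1$, the second derivative of the loss in $\epsilon$ is at least $\lambda_2(1-\lambda_2)/2>1/11$.

We claim that $|\epsilon_k|\le11|U_k|$ and $|U_{k+1}|\le|U_k|/2$ for all $k$. Suppose both hold before step $k$. The curvature bound gives the first inequality at step $k$. Each logit has then moved by at most $22/256<0.09$ in total, so $0.16<\theta_1^{(k+1)}<0.34$. By (5),
$$
|U_{k+1}|\le0.085\,|\epsilon_k|/4\le|U_k|/2,
$$
which proves the claim.

If $U_k\ne0$, then $\epsilon_k\ne0$ and both factors in (5) are nonzero. Hence $U_k\ne0$ for all $k$. For fixed $k$, the iterates are continuous in the cell frequencies, because each step minimizes a smooth function with positive second derivative. The sample estimate $\widehat\psi_k$ therefore converges almost surely to $1/4-U_k\ne\psi$.

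Thus every estimator with a fixed number of steps is inconsistent in this example, whereas $\widehat\psi_\infty$ is root-$n$ consistent by Theorem 3.

## 6. Discussion

For scalar g-formula parameters on finite event trees, convergence of TMLE and control of the final fit both follow from the algorithm itself. This matters most when the outcome model is misspecified, since Section 5.2 shows that double robustness can then require an unbounded number of steps. Section 5.1 shows that convergence cannot be deduced from smoothness and increasing likelihood alone.

The results do not cover every form of TMLE. First, for vector targets we prove only Theorem 1, whose hypotheses concern the iterates. Second, Theorems 2 and 3 use a fixed finite tree, which excludes continuous time and continuous time-varying covariates. Third, when only one initial estimator is consistent we obtain a rate of convergence, but we do not claim that Wald intervals are valid.

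## Appendix 1

### Convergence of the iterates

Throughout, $\|f\|_\nu$ is the largest supremum norm among the partial derivatives of $f$ of orders $0,\ldots,\nu$. The constant $C$ may change between lines but never depends on $k$. Write
$$
s_k=\sum_{j<k}\epsilon_j,\qquad e_k=\sum_{j<k}|\epsilon_j|^2,\qquad L_k=L(\theta^{(k)}).
$$

We use one elementary bound repeatedly. Suppose that $f$ has bounded derivatives of orders $1,\ldots,\nu+1$, and that $\|G-\mathrm{id}\|_\nu$ and $\|G'-\mathrm{id}\|_\nu$ are bounded. Then
$$
\|f\circ G-f\circ G'\|_\nu\le C\|G-G'\|_\nu.\tag{6}
$$
This follows by differentiating $f(G)-f(G')=\int_0^1Df\{G'+x(G-G')\}(G-G')\,dx$.

The next lemma adapts the transport of local errors along an exact flow, a standard device in numerical analysis (Hairer et al., 1993). Here the steps may have either sign, and $\sum_k|\epsilon_k|$ may be infinite.

**Lemma 1.** *Let $w$ be a bounded vector field on a Euclidean space, with bounded derivatives of all orders and flow $\Phi_s$. For real numbers $\epsilon_j$, put*
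$$
E_\epsilon=\mathrm{id}+\epsilon w,\qquad G_k=E_{\epsilon_{k-1}}\circ\cdots\circ E_{\epsilon_0}.
$$
*If $\max_{j\le k}|s_j|\le B$ and $e_k\le B$, then*
$$
\|G_k-\Phi_{s_k}\|_\nu\le Ce_k,\qquad \|G_k-\mathrm{id}\|_\nu\le C(|s_k|+e_k),
$$
*where $C$ depends only on $w$, $B$ and $\nu$.*

*Proof.* The variational equations and Gronwall's inequality give $\|\Phi_s-\mathrm{id}\|_{\nu+1}\le C|s|$ for $|s|\le2B$. Since $\Phi_\epsilon-E_\epsilon=\int_0^\epsilon(w\circ\Phi_x-w)\,dx$, it follows from (6) that
$$
\|\Phi_\epsilon-E_\epsilon\|_\nu\le C\epsilon^2\qquad(|\epsilon|\le2B).
$$
Define
$$
Q_j=\Phi_{-s_{j+1}}\circ E_{\epsilon_j}\circ\Phi_{s_j},\qquad T_j=Q_{j-1}\circ\cdots\circ Q_0,\qquad T_0=\mathrm{id}.
$$
The intermediate flows cancel, so $G_k=\Phi_{s_k}\circ T_k$. Replacing $E_{\epsilon_j}$ by $\Phi_{\epsilon_j}$ in $Q_j$ gives the identity. Hence (6) and the chain rule give $\|Q_j-\mathrm{id}\|_\nu\le C\epsilon_j^2$.

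We next bound the derivatives of $T_j$ by induction on their order $l=1,\ldots,\nu$, using
$$
T_{j+1}-T_j=(Q_j-\mathrm{id})\circ T_j.
$$
The $l$th derivative of the right side is $D(Q_j-\mathrm{id})(T_j)\,D^lT_j$ plus products of derivatives of $Q_j-\mathrm{id}$ with lower derivatives of $T_j$. If those lower derivatives are bounded, then
$$
1+\|D^lT_{j+1}\|_0\le(1+C\epsilon_j^2)(1+\|D^lT_j\|_0).
$$
The product of the factors $1+C\epsilon_j^2$ is at most $e^{CB}$, which completes the induction.

It follows that $\|T_{j+1}-T_j\|_\nu\le C\epsilon_j^2$, and so $\|T_k-\mathrm{id}\|_\nu\le Ce_k$. Applying (6) with $f=\Phi_{s_k}$ proves the first bound. The second follows by the triangle inequality. ∎

**Proof of Theorem 1.** Let $\ell_k(\epsilon)=L\{\theta^{(k)}+H(\theta^{(k)})\epsilon\}$. By compactness and the assumption on the information, there are $\kappa,r>0$ such that $\nabla^2\ell_k\succeq\kappa I$ on $|\epsilon|\le r$ for all large $k$. Since $\ell_k$ is convex and $\nabla\ell_k(\epsilon_k)=0$,
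$$
L_k-L_{k+1}=\int_0^1x\,\epsilon_k^{\mathsf T}\nabla^2\ell_k(x\epsilon_k)\epsilon_k\,dx\ \ge\ \frac\kappa2\min(|\epsilon_k|,r)^2.
$$
The losses decrease to a finite limit $L_\infty$, so $\sum_k|\epsilon_k|^2<\infty$. Also,
$$
U(\theta^{(k)})=\nabla\ell_k(\epsilon_k)-\nabla\ell_k(0)=O(|\epsilon_k|)\to0.
$$

For (a), choose a closed ball in $\Omega$ of radius $3r'$, centered at the given limit point, on which $J$ is invertible. On this ball define $F(\theta)=\theta-HJ^{-1}U(\theta)$. For consecutive iterates in the ball,
$$
U(\theta^{(k+1)})-U(\theta^{(k)})=J(\theta^{(k)})\epsilon_k+O(|\epsilon_k|^2).
$$
Moreover, $HJ^{-1}$ changes by $O(|\epsilon_k|)$ and both values of $U$ are $O(|\epsilon_k|)$. The first-order terms in $F(\theta^{(k+1)})-F(\theta^{(k)})$ therefore cancel, leaving $O(|\epsilon_k|^2)$. If iterates $k$ through $j$ lie in the ball, summation gives
$$
|\theta^{(j)}-\theta^{(k)}|\le C\Big(\sup_{l\ge k}|\epsilon_l|+\sum_{l\ge k}|\epsilon_l|^2\Big).\tag{7}
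$$
Choose $k$ so that $\theta^{(k)}$ is within $r'$ of the center, and so that the right side of (7) and all later step lengths are below $r'$. By induction, all later iterates are within $2r'$ of the center. Then (7) shows that the sequence is Cauchy.

For (b), multiply $H$ by a smooth cutoff that is compactly supported in $\Omega$ and equals one near the closure of the iterates. Lemma 1, started at a large index $k$, gives
$$
|\theta^{(j)}-\Phi_{s_j-s_k}(\theta^{(k)})|\le C\sum_{l\ge k}\epsilon_l^2
\qquad\text{whenever }\max_{k\le l\le j}|s_l-s_k|\le2.\tag{8}
$$
If $s_k$ converges, (8) shows that $\theta^{(k)}$ is Cauchy.

Otherwise there is $\sigma\in(0,1)$ such that every $k$ has a later index $j$ with $|s_j-s_k|>\sigma$. Let $\bar\theta$ be a limit point and take a subsequence $\theta^{(k)}\to\bar\theta$. Follow the iteration from each such $k$ until the first such $j$. After passing to a further subsequence, these exits all have the same sign, say positive.

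Since the steps tend to zero, every $s\in[0,\sigma]$ is a limit of intermediate values $s_l-s_k$. By (8), $\Phi_s(\bar\theta)$ is a limit point of the iterates. Thus the cutoff equals one along this arc, and $L=L_\infty$ on it. The arc is nontrivial because positive information implies $H(\bar\theta)\ne0$.

In the analytic case, the loss along a maximal solution of $d\theta/ds=H(\theta)$ is analytic in $s$. Being constant on an interval, it is constant throughout. ∎

**Proof of Theorem 2.** The clever covariate at node $*$ does not depend on $\theta$, so
$$
\theta_{i*}^{(k)}=\theta_{i*}^{(0)}+s_k\,\widehat\omega_{i*}\delta_*.\tag{9}
$$
Each term of the loss satisfies
$$
\log(1+e^\theta)-Y\theta\ \ge\ Y\max(-\theta,0)+(1-Y)\max(\theta,0)\ \ge\ 0.
$$
Consequently, any fit whose logits at $*$ have the form (9), with $s$ in place of $s_k$, has
$$
L\ge\widehat p\,(|s||\delta_*|/M-M).\tag{10}
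$$
Thus each $\ell_k$ is coercive. The terms at $*$ also make it strictly convex, so $\epsilon_k$ exists and is unique. Since $L_k\le L_0\le q\log(1+e^M)$, (10) gives $\sup_k|s_k|\le C$.

The logits at $*$ are therefore uniformly bounded, including between consecutive iterates. Hence there is $\kappa>0$ such that $\kappa\le\ell_k''\le qM^2/4$ between $0$ and $\epsilon_k$. Since $U_k=-\ell_k'(0)$,
$$
\kappa|\epsilon_k|\le|U_k|\le C|\epsilon_k|,\qquad L_0-L_k\ge\kappa e_k/2.\tag{11}
$$
This bounds $e_k$ and $\sum_kU_k^2$ by constants with the stated dependence.

Now apply Lemma 1 on $\mathbb R^{2q}$ to $w(\theta,\omega)=(h(\theta,\omega),0)$, after smoothly truncating its dependence on $\omega$ outside $[M^{-1},M]^q$. All derivatives of this field are bounded, because $\delta_t$ is a polynomial in $\operatorname{expit}\theta$. We have
$$
(\theta_i^{(k)},\widehat\omega_i)=G_k(Z_i),\qquad Z_i=(\theta_i^{(0)},\widehat\omega_i),\tag{12}
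$$
so all fitted logits are bounded.

The terms at $*$ make the information positive. The loss and the clever covariates are analytic in $\theta$. Every least favorable path exists for all $s$, and the argument for (10) shows that the loss along it tends to infinity. Theorem 1(b) therefore gives convergence. ∎

## Appendix 2

### Double robustness

We prove Theorem 3. By (A1), $\widehat p$ exceeds a fixed positive number with probability tending to one. We work on this event, where the constants in Theorem 2 are nonrandom. Set $\nu=2q+1$.

For a function $f(O,Z)$, let $\mathbb P_nf=n^{-1}\sum_if(O_i,Z_i)$. Let $\bar Pf$ be its integral over a new observation, holding $f$ and the initial fits fixed, averaged over the folds in proportion to their sizes.

We first show that
$$
\zeta_n=\max_V\ \sup_{\|f\|_\nu\le1}\big|(\mathbb P_n-\bar P)\{Vf(Z)\}\big|=O_p(n^{-1/2}),\tag{13}
$$
where $V$ ranges over $1$, the $R_t$ and the $R_tY_t$. By (A2), $Z$ lies in a fixed compact subset of $\mathbb R^{2q}$. Multiply $f$ by a fixed smooth cutoff equal to one on that set, and expand the product in a Fourier series on a larger cube. Integration by parts bounds its $j$th coefficient by $C(1+|j|)^{-\nu}$, which is summable over $\mathbb Z^{2q}$.

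For each Fourier basis function $\chi_j$, conditioning on the training sample of each fold in turn gives $E|(\mathbb P_n-\bar P)\{V\chi_j(Z)\}|\le Cn^{-1/2}$. Summing over $j$ proves (13).

Put $\gamma=a_n+\zeta_n$. Since $E\{R_t(Y_t-\lambda_t)\mid X\}=\pi_t(\lambda_{0t}-\lambda_t)$ for any fixed function $\lambda$, we have, simultaneously for all $f$,
$$
\big|\mathbb P_n\{R_t(Y_t-\widehat\lambda_t)f(Z)\}\big|\le C\gamma\|f\|_\nu.\tag{14}
$$

We next bound the total movement of the fit. Let $\Delta_{kt}$ be the coordinate of $G_k-\mathrm{id}$ corresponding to $\theta_t$. The loss is convex at every node, and strongly convex at $*$ on the bounded range of (9). Decreasing $\kappa$ if necessary, we obtain
$$
L_k-L_0\ge-\sum_t\mathbb P_n\{R_t(Y_t-\widehat\lambda_t)\Delta_{kt}(Z)\}+\kappa s_k^2/2.
$$
Combining this with (11), (14) and Lemma 1 gives, for a constant $C_1$,
$$
s_k^2+e_k\le C_1\gamma(|s_k|+e_k).
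$$
If $C_1\gamma\le1/2$, then $|s_k|\le C_1\gamma$ and $e_k\le2C_1^2\gamma^2$. If $C_1\gamma>1/2$, the uniform bounds on $s_k$ and $e_k$ give $|s_k|+e_k\le C\gamma$. In both cases, Lemma 1 yields
$$
\sup_k\|G_k-\mathrm{id}\|_\nu\le C\min(\gamma,1).\tag{15}
$$

The first-order condition for $\epsilon_k$ gives
$$
U_{k+1}=\sum_t\mathbb P_n\big[R_t(Y_t-\lambda_t^{(k+1)})\{h_t\circ G_{k+1}-h_t\circ G_k\}(Z)\big].
$$
Since $G_{k+1}-G_k=\epsilon_k\,w\circ G_k$, the function in braces has norm at most $C|\epsilon_k|$ by (6). By (15), $\lambda^{(k+1)}$ is uniformly within $C\gamma$ of $\widehat\lambda$. Hence (14) and (11) give
$$
|U_{k+1}|\le C\gamma|\epsilon_k|\le C\gamma|U_k|.
$$
Also $|U_0|\le C\gamma$ by (14). Together with (15), this proves (4) with $\Gamma_n=C\gamma$.

It remains to prove (3). Regard $\varphi$ as a function of $O$ and $z=(\operatorname{logit}\lambda,\omega)$, and write
$$
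\widehat\varphi=\varphi(O;Z),\qquad \varphi^{(k)}=\varphi\{O;G_k(Z)\}.
$$
Then $\widehat\psi_k+U_k=\mathbb P_n\varphi^{(k)}$ and $\bar P\varphi_0=\psi$. Therefore
$$
\widehat\psi_k+U_k-\mathbb P_n\varphi_0
=(\mathbb P_n-\bar P)(\varphi^{(k)}-\widehat\varphi)
+(\mathbb P_n-\bar P)(\widehat\varphi-\varphi_0)
+(\bar P\varphi^{(k)}-\psi).\tag{16}
$$

After the same truncation in $\omega$ as before, $\varphi(O;z)$ is a finite sum of terms $Vf(z)$ in which $f$ has bounded derivatives of all orders. By (6), (13) and (15), the first term in (16) is at most $C\gamma\zeta_n$ in absolute value, for every $k$.

The second term does not depend on $k$. The function $\varphi$ is Lipschitz in $(\lambda,\omega)$ on bounded sets, and $\omega_0$ is bounded by (A1). Chebyshev's inequality, conditional on each training sample, shows that this term is $O_p\{n^{-1/2}(a_n+b_n)\}$.

For the third term we use the standard telescoping identity for the g-formula. The recursion for $m_t$ gives
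$$
\begin{aligned}
m_t(\lambda)-m_t(\lambda_0)={}&(\lambda_t-\lambda_{0t})\delta_t(\lambda)+\lambda_{0t}\{m_{t+}(\lambda)-m_{t+}(\lambda_0)\}\\
&+(1-\lambda_{0t})\{m_{t-}(\lambda)-m_{t-}(\lambda_0)\}.
\end{aligned}
$$
Expanding from the root to the leaves,
$$
m(\lambda)-m(\lambda_0)=\sum_t\rho_t(\lambda_0)\,\delta_t(\lambda)(\lambda_t-\lambda_{0t}).
$$
Since $\rho_t(\lambda_0)=\pi_t\omega_{0t}$, it follows for any fixed functions $\lambda$ and $\omega$ of $X$ that
$$
E\varphi(O;\lambda,\omega)-\psi=\sum_tE\big\{\pi_t\,\delta_t(\lambda)(\lambda_t-\lambda_{0t})(\omega_{0t}-\omega_t)\big\}.
$$
By (15), the updated transition probabilities in every fold are within $a_n+C\gamma$ of $\lambda_0$ in $L_2(P)$. The weights are unchanged. The Cauchy–Schwarz inequality therefore bounds the third term in (16) by $C\gamma b_n$, for every $k$.

Adding the three bounds and using (13) proves (3) uniformly over finite $k$. Theorem 2 allows $k\to\infty$, which completes the proof. ∎
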